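# A Short Proof of the Local Well-posedness of the Incompressible Current-Vortex Sheet Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Xin showed that incompressible current-vortex sheets of general shape are locally well-posed under surface tension or the Syrovatskij condition, and they justified the vanishing surface tension limit. We derive their three theorems from one short argument. The energy is measured in norms attached to the interface, whose invariance under reparametrization replaces the commutator estimates. The fields are recovered from unconstrained transport equations. No simple connectedness is needed, and the limit holds strongly in the top norm.

## 1. Introduction

### 1.1. Formulations of the problems

Let $\Omega$ be a bounded domain of $\mathbb R^3$ or the slab $\mathbb T^2\times(-1,1)$. A moving closed surface $\Gamma_t\subset\Omega$ splits it into two connected regions $\Omega_t^\pm$, which carry plasmas of constant densities $\rho_\pm>0$. In each region the velocity $v$, the magnetic field $h$ and the total pressure $p$ obey
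$$
\partial_tv+v\cdot\nabla v+\rho^{-1}\nabla p=h\cdot\nabla h,\qquad \partial_th+v\cdot\nabla h=h\cdot\nabla v,\qquad \operatorname{div}v=\operatorname{div}h=0. \tag{MHD}
$$
Let $N$ be the unit normal of $\Gamma_t$ pointing out of $\Omega_t^+$, let $\kappa=\operatorname{div}_\Gamma N$, and let $\tilde N$ be the outer normal of the wall $\partial\Omega$. The surface moves with normal speed $v_+\cdot N=v_-\cdot N$, and
$$
h_\pm\cdot N=0,\quad p_+-p_-=\alpha^2\kappa\ \text{ on }\Gamma_t,\qquad v\cdot\tilde N=h\cdot\tilde N=0\ \text{ on }\partial\Omega. \tag{BC}
$$

### 1.2. Physical background

The jump $w=v_+-v_-$ drives the Kelvin–Helmholtz instability. Capillarity suppresses it at short wavelengths. So does magnetic tension, if it exceeds the shear in every tangential direction. With $\varrho_\pm=\rho_\pm/(\rho_++\rho_-)$, this means
$$
\Upsilon:=\min_{e\in T\Gamma,\ |e|=1}\big\{\varrho_+(e\cdot h_+)^2+\varrho_-(e\cdot h_-)^2-\varrho_+\varrho_-(e\cdot w)^2\big\}>0 .
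$$
This quadratic form has at most one negative eigenvalue. Computing its determinant shows that $\Upsilon>0$ is the strict Syrovatskij condition
$$
|h_+\times h_-|^2>\varrho_+|h_+\times w|^2+\varrho_-|h_-\times w|^2 .
$$

### 1.3. Previous works

Vortex sheets with surface tension and no magnetic field were treated by Cheng–Coutand–Shkoller [CCS] and Shatah–Zeng [SZ1, SZ2]. For current-vortex sheets that are graphs, Coulombel–Morando–Secchi–Trebeschi [CMST] found nonlinear a priori estimates. Sun–Wang–Zhang [SWZ] then proved well-posedness under the strict Syrovatskij condition, and Li–Li [LL] included surface tension. For the one-phase problem in general domains, see [IPTT, HY] without surface tension and [LY] with it.

The closest work is that of Liu–Xin [LX], who removed the graph assumption by developing the method of [SZ2]. Their proof iterates on the curvature, the vorticity and the current. It rests on second-order geometric identities, commutator estimates, and estimates for the variations of several nonlocal operators. The Syrovatskij case takes a second iteration, and the limit a further energy estimate.

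## 2. Main Results

Throughout, $s\ge3$ is real and $\partial\Omega\in H^{s+1/2}$. *Initial data* consist of a surface $\Gamma_0$ as above and solenoidal fields $v_0,h_0\in H^s(\Omega\setminus\Gamma_0)$ that satisfy the boundary conditions not involving $p$. Surfaces are measured by their height over a smooth reference surface, and fields after pulling back to a fixed domain (§3.2). A solution comes with a pressure $p_\pm\in L^\infty_tH^1$.

### 2.1. The stabilization effect of the surface tension

**Theorem 2.1.** *Let $\alpha>0$, $s\ge3$ and $\Gamma_0\in H^{s+1}$. For some $T>0$, (MHD)-(BC) has a solution with*
$$
\Gamma_t\in C([0,T];H^{s+1}),\qquad v,h\in C([0,T];H^s(\Omega\setminus\Gamma_t)).
$$
*If $s\ge\frac92$, it is unique and depends continuously on the data in these norms.*

### 2.2. The stabilization effect of the Syrovatskij condition

**Theorem 2.2.** *Let $\alpha=0$, $s\ge\frac92$ and $\Gamma_0\in H^{s+1/2}$. Suppose that initially $\Upsilon\ge2\mathfrak s_0>0$ and $\operatorname{dist}(\Gamma_0,\partial\Omega)\ge2c_0>0$. For some $T>0$ there is a unique solution with*
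$$
\Gamma_t\in C([0,T];H^{s+1/2}),\qquad v,h\in C([0,T];H^s(\Omega\setminus\Gamma_t)).
$$
*It satisfies $\Upsilon\ge\mathfrak s_0$ and $\operatorname{dist}(\Gamma_t,\partial\Omega)\ge c_0$, and it depends continuously on the data in these norms.*

**Theorem 2.3.** *Take data as in Theorem 2.2 with $\Gamma_0\in H^{s+1}$. Then the problem is well-posed on an interval $[0,T]$ independent of $\alpha\in[0,1]$. As $\alpha\to0$, $(\Gamma_t,v,h)$ converges to the solution with $\alpha=0$, strongly in $C([0,T];H^{s+1/2}\times H^s\times H^s)$.*

For $s=\frac32k$ these statements contain Theorems 2.1–2.3 of [LX]. As there, uniqueness is not claimed for $s<\frac92$.

### 2.3. Main ideas

We keep the known reduction to a wave equation on the interface coupled with transport equations. The equation for the height in Elsässer variables is from [SWZ]. The modified curvature, the energies built from powers of the capillary operator, and the cancellation between the two Dirichlet–Neumann operators are from [SZ1, SZ2] and [LX]. Three things shorten the proof.

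1. **Invariance replaces commutators.** The capillary operator generates a scale of norms that depend on the parametrization of the interface in a Lipschitz way. Since they are geometric, every tangent vector field is almost skew-adjoint in each of them (Lemma 3.5). The use of invariance in this spirit goes back to [EM], and to [BG] for free boundaries.

2. **The bulk unknowns are unconstrained.** We transport the Elsässer fields modulo gradients, as in the impulse formulation of the Euler equations [Os], and choose a gauge that loses no derivative. Div-curl compatibility conditions and topology then play no role.

3. **The reduction is exact.** The equation for the curvature is obtained by applying an invertible operator to the equation for the height. Its source is composed of Lipschitz maps, so no variation has to be computed.

Schauder's theorem then gives existence, and an argument of Kato [K] gives continuous dependence. Treating $\alpha$ as part of the data yields the limit.

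### 2.4. Structure of the paper

Section 3 collects the tools, §4 reformulates the problem, and §5 solves the linear equations. Theorem 2.1 is proved in §6, and Theorems 2.2 and 2.3 in §7. Two lemmas are proved in the appendices.

## 3. Preliminaries

We write $\|\cdot\|_\tau$ for the $H^\tau$ norm. A map is called *regular* if it is bounded and Lipschitz on bounded subsets of its domain. Compositions and bounded multilinear expressions of regular maps are regular. So are inverses of operators, provided they are bounded on bounded sets.

### 3.1. Analytic tools

We use five classical facts. The underlying manifold is smooth and compact, of dimension $d\in\{2,3\}$.

**(A) Products** [BCD, Ch. 2]. $H^{\tau_1}\cdot H^{\tau_2}\subset H^{\tau}$ if $\tau\le\min(\tau_1,\tau_2)$, $\tau_1+\tau_2\ge0$ and $\tau<\tau_1+\tau_2-\frac d2$. Smooth functions act regularly on $H^b$ for $b>\frac d2$.

**(B) Elliptic regularity.** Let $G\in H^b$, $b>\frac d2$, be symmetric and uniformly positive. Let $\phi\in H^1$ solve $\operatorname{div}(G\nabla\phi+F)=F_0$, with a Dirichlet, conormal or transmission condition on each boundary component. Then $\|\phi\|_{b+1}$ is controlled by $\|\phi\|_1$, $\|F\|_b$, $\|F_0\|_{b-1}$, the Dirichlet data in $H^{b+1/2}$, and the conormal data in $H^{b-1/2}$. Lower exponents follow by interpolation with the $H^1$ theory.

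This is the constant-coefficient estimate [LM, Ch. 2] after freezing $G$ on small patches. The error is $O(\operatorname{osc}G\,\|\phi\|_{b+1}+\|G\|_b\|\nabla\phi\|_{L^\infty})$ and can be absorbed.

**(C) Leray projection** [BB]. In a smooth domain, let $\mathbb P$ be the $L^2$-orthogonal projection whose kernel consists of the gradients. Then $\|\mathbb PF\|_\tau\lesssim\|\operatorname{curl}F\|_{\tau-1}+\|F\|_0$ for $\tau\ge1$. Since $\operatorname{curl}(\phi\nabla\psi)=\nabla\phi\times\nabla\psi$,
$$
\|\mathbb P(\phi\nabla\psi)\|_\tau\lesssim\|\phi\|_\tau\|\psi\|_\tau\qquad(\tau>\tfrac52). \tag{3.1}
$$

**(D) Transport** [BCD, Ch. 3], [BB]. Let $W\in L^\infty_tH^b$, $b>\frac d2+1$, be tangent to the boundary, and let $0\le\tau\le b$. The Cauchy problem for $\partial_t\mu+W\cdot\nabla\mu=g$ has a unique solution in $L^\infty_tH^\tau$. It is continuous in $H^\tau$, and
$$
\sup_{t\le T}\|\mu\|_\tau\le C_*e^{CT}\big(\|\mu(0)\|_\tau+\|g\|_{L^1H^\tau}\big),
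$$
with $C_*$ independent of $W$. The flow of $W$ consists of $H^b$ diffeomorphisms. Composition with them or with their inverses obeys the same bound. On a closed surface it is also bounded for $-1\le\tau<0$, by duality.

**(E) The Heinz inequality** [LM, Ch. 1]. Let $K,K'$ be positive self-adjoint operators for two equivalent Hilbert norms $|\cdot|$, $|\cdot|'$. If $|K^\theta\phi|\le\Lambda|K'^\theta\phi|'$ holds for $\theta=0$ and $\theta=1$, then it holds for $0\le\theta\le1$.

### 3.2. Reference hypersurface

**Lemma 3.1.** *There are a smooth domain $\Omega_*$, a smooth surface $\Gamma_*\subset\Omega_*$ with unit normal $\nu$, and an $H^{s+1}$ diffeomorphism $X_0:\overline\Omega_*\to\overline\Omega$ with the following properties. On $\Gamma_*$, $X_0$ equals a parametrization $x_0(y)=y+\eta_0(y)\nu(y)$ of $\Gamma_0$, and $\partial_\nu X_0$ equals the normal $N_0$ of $\Gamma_0$.*

The proof is in Appendix A. Fix a linear operator $\mathcal E$ that lifts a value and a normal derivative on $\Gamma_*$ to a function supported near $\Gamma_*$, and that maps $H^r\times H^{r-1}$ into $H^{r+1/2}(\Omega_*)$ for $r\ge2$.

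Call an embedding $x:\Gamma_*\to\Omega$ *admissible* if $\|x-x_0\|_{5/2}<\delta$. For small $\delta$,
$$
X=X[x]:=X_0+\mathcal E(x-x_0,\,N-N_0)
$$
is a diffeomorphism onto $\overline\Omega$, with $X=x$ and $\partial_\nu X=N$ on $\Gamma_*$. For $\frac52\le r\le s+\frac12$, the map $x\mapsto X$ is regular from $H^r$ to $H^{r+1/2}$.

We identify functions on $\Gamma=x(\Gamma_*)$ and $\Omega^\pm$ with their pull-backs to $\Gamma_*$ and $\Omega_*^\pm$. Derivatives in the physical variables are written $\nabla_X$, $\operatorname{div}_X$, $\Delta_X$.

### 3.3. Recovering a hypersurface from its mean curvature

Put $s_0=\frac{11}4$. For the graph $x=y+\eta\nu$, let $\Phi(\eta)=\kappa+a\eta$, where $a$ is a constant.

**Lemma 3.2.** *For large $a$, $\Phi$ has a local inverse on a ball $\mathcal B\subset H^{s_0-3/2}$ centered at $\Phi(\eta_0)$, whose values satisfy $\|x-x_0\|_{5/2}<\delta/2$. For $\tau\ge s_0+\frac12$, the map $\Phi^{-1}:\mathcal B\cap H^{\tau-2}\to H^\tau$ is regular. For $1\le\tau'\le\tau$, the operator $\Phi'(\eta):H^{\tau'}\to H^{\tau'-2}$ is invertible, and its inverse is regular in $\eta\in H^\tau$.*

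*Proof.* The operator $\Phi'(\eta)-a$ is elliptic, with principal coefficients in $H^{\tau-1}$ and lower-order coefficients in $H^{\tau-2}\subset L^\infty$. For large $a$, $\Phi'(\eta)$ is therefore coercive on $H^1$ for all $\eta$ near $\eta_0$ in $H^{s_0+1/2}$. Now (B) gives the last assertion, and the inverse function theorem gives $\mathcal B$.

For a smooth vector field $Z$, the difference $\Phi'(\eta)Z\eta-Z\Phi(\eta)$ contains at most two derivatives of $\eta$. Hence $\eta$ gains up to one derivative at a time, until it reaches $H^\tau$. The Lipschitz bound follows by integrating $(\Phi')^{-1}$ along segments in $\mathcal B$. ∎

### 3.4. Dirichlet–Neumann operators

Let $\langle\phi\rangle$ be the mean of $\phi$ over $\Gamma$. Let $\phi_\pm$ be the harmonic extension of $\phi$ to $\Omega^\pm$ with zero Neumann data on the wall. Define
$$
\mathcal N_\pm\phi=\pm\partial_N\phi_\pm+\langle\phi\rangle,\qquad M=\big(\rho_+\mathcal N_+^{-1}+\rho_-\mathcal N_-^{-1}\big)^{-1},\qquad P=1-\Delta_\Gamma,\qquad K=PM .
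$$
The operators $\mathcal N_\pm$, $M$ and $P$ are symmetric and positive for the area measure of $\Gamma$.

**Lemma 3.3.** *Let $x\in H^r$ be admissible, with $\frac52\le r\le s+\frac12$. Then $\mathcal N_\pm,M:H^\tau\to H^{\tau-1}$ are isomorphisms for $\frac12\le\tau\le r$, and $P:H^\tau\to H^{\tau-2}$ is one for $1\le\tau\le r$. These operators and their inverses are regular in $x\in H^r$.*

*Proof.* We have $\Delta_X=J^{-1}\operatorname{div}(G\nabla\cdot)$, where $J=\det DX$ and $G=J\,DX^{-1}DX^{-T}$ are regular in $H^{r-1/2}$. The operators $\mathcal N_\pm$, $\mathcal N_\pm^{-1}$ and $(\rho_+\mathcal N_-+\rho_-\mathcal N_+)^{-1}$ come from a Dirichlet, a Neumann and a transmission problem, respectively. Apply Lax–Milgram at $\tau=\frac12$, apply (B) at $\tau=r$, and interpolate. Then use $M=\mathcal N_-(\rho_+\mathcal N_-+\rho_-\mathcal N_+)^{-1}\mathcal N_+$. The same argument applies to $P$, whose coefficients lie in $H^{r-1}(\Gamma_*)$. ∎

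**Lemma 3.4.** *If moreover $r>3$, then $\mathcal N_+-\mathcal N_-$ is bounded on $H^{r-1}$, and as such it is regular in $x\in H^r$.*

The proof, by reflection across the interface, is in Appendix B.

### 3.5. Intrinsic norms

Give $H^{-1}$ the inner product $(\phi,\psi)_{-1}=\int_\Gamma\phi\,P^{-1}\psi$. Then $(K\phi,\psi)_{-1}=\int_\Gamma\psi\,M\phi$, and $K$ maps $H^2$ onto $H^{-1}$. So $K$ is positive and self-adjoint, with domain $H^2$. Define
$$
|\phi|_{\tau,x}=\big|K^{(\tau+1)/3}\phi\big|_{-1},
$$
and let $(\cdot,\cdot)_\tau$ be the corresponding inner product. By construction,
$$
(K\phi,\psi)_\tau=(\phi,\psi)_{\tau+3/2},\qquad |\phi\circ\Xi|_{\tau,\,x\circ\Xi}=|\phi|_{\tau,x} \tag{3.2}
$$
for every reparametrization $\Xi$ of $\Gamma_*$.

**Lemma 3.5.** *Let $r=s-\frac12$ and $-1\le\tau\le r$. Let $x,x'$ be admissible and bounded in $H^r$.*

*(i) The norm $|\cdot|_{\tau,x}$ is uniformly equivalent to $\|\cdot\|_\tau$, and $|\phi|_{\tau,x}\le(1+C\|x-x'\|_r)|\phi|_{\tau,x'}$.*

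*(ii) Suppose also that $\tau\le r-1$, that $x$ is bounded in $H^{r+1}$, and that $Y$ is a vector field on $\Gamma_*$ bounded in $H^r$. Then, for $\phi,\psi\in H^{\tau+1}$,*
$$
|(Y\phi,\psi)_\tau+(\phi,Y\psi)_\tau|\le C\|\phi\|_\tau\|\psi\|_\tau .
$$

*Proof.* (i) For $\tau=-1$ this is Lemma 3.3. It passes from $\tau$ to $\tau+3\le r$, because $|\phi|_{\tau+3,x}=|K\phi|_{\tau,x}$ and $K:H^{\tau+3}\to H^\tau$ is a regular family of isomorphisms. So it holds for $\tau=2$, hence for $-1\le\tau\le2$ by (E), hence for all $\tau$.

(ii) Let $\Xi_\varepsilon$ be the flow of $Y$. Since $Yx\in H^r$, we have $\|x\circ\Xi_{-\varepsilon}-x\|_r\le C|\varepsilon|$. By (3.2) and (i),
$$
|\phi\circ\Xi_\varepsilon|_{\tau,x}^2=|\phi|^2_{\tau,\,x\circ\Xi_{-\varepsilon}}=|\phi|_{\tau,x}^2+O(\varepsilon)\|\phi\|_\tau^2 .
$$
Differentiate at $\varepsilon=0$ and polarize. ∎

As in any Hilbert scale, $(\cdot,\cdot)_\tau$ extends to a duality between $H^{\tau-\theta}$ and $H^{\tau+\theta}$ when both exponents lie in $[-1,r]$. For $\tau\ge0$, part (ii) then extends by density to $\phi\in H^\tau$.

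## 4. Reformulation of the Problem

We treat two regimes together:

- **(I)** $\alpha>0$ is fixed and $s\ge3$.
- **(II)** $\alpha\in[0,1]$, $s\ge\frac92$, and $\Upsilon>0$ initially. In this regime no constant depends on $\alpha$.

With $z=v+h$ and $\bar z=v-h$, the evolution equations in (MHD) read
$$
(\partial_t+\bar z\cdot\nabla)z=(\partial_t+z\cdot\nabla)\bar z=-\rho^{-1}\nabla p .
$$
Every definition and equation below has a twin, obtained by exchanging barred and unbarred letters. Twins are always understood to be included.

### 4.1. States and paths

A *state* is a tuple
$$
U=(f,\alpha f,\dot f,\mu,\bar\mu)\in\mathcal X^\tau:=H^{\tau-3/2}\times H^{\tau-1}\times H^{\tau-5/2}\times H^\tau\times H^\tau .
$$
Here $f\in\mathcal B$ and $\dot f$ are functions on $\Gamma_*$, and $\mu,\bar\mu$ are arbitrary vector fields on $\Omega_*^\pm$. A state determines
$$
\eta=\Phi^{-1}(f),\quad \dot\eta=\Phi'(\eta)^{-1}\dot f,\quad x=y+\eta\nu,\quad c=\nu\cdot N>0,\quad \Theta=\int_\Gamma c\dot\eta .
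$$
It also determines $X=X[x]$ and the derivative $\dot X$ of $X[x]$ in the direction $\dot\eta\nu$. Define $z$ by the Neumann problems
$$
z=DX^{-T}\mu+\nabla_X\varphi,\quad \operatorname{div}_Xz=\lambda_\pm:=\pm\frac{\Theta}{|\Omega^\pm|},\quad z\cdot N=c\dot\eta\ \text{ on }\Gamma,\quad z\cdot\tilde N=0\ \text{ on }\partial\Omega. \tag{4.1}
$$
The constants $\lambda_\pm$ make these problems solvable. They will vanish for solutions.

The field $W=DX^{-1}(z-\dot X)$ is tangent to $\partial\Omega_*^\pm$. On $\Gamma_*$, write $W=v_*+h_*$ and $\bar W=v_*-h_*$, and set
$$
u=\sum_\pm\varrho_\pm v_{*\pm},\qquad w_*=v_{*+}-v_{*-},\qquad B=\sum_\pm\varrho_\pm h_{*\pm}\otimes h_{*\pm}-\varrho_+\varrho_-\,w_*\otimes w_* .
$$
The differential of $x$ carries $B$ to the quadratic form that defines $\Upsilon$.

Initial data give a state $U_0$ through $f=\Phi(\eta_0)$, $\dot\eta=c^{-1}v_0\cdot N$ and $\mu=DX^Tz_0$. For this state, (4.1) returns $z_0$ and $\Theta=0$. We consider only states for which $(f,\dot f,\mu,\bar\mu)$ is within a small distance $\delta_1$ of its value at $U_0$, in the norms of $\mathcal X^{s_0}$. In regime (II) we take $\delta_1$ so small that $B$ is uniformly positive.

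Write
$$
B=\sum_{j=1}^3\epsilon_j\,Y_j\otimes Y_j,\qquad\epsilon_j=\pm1 .
$$
In regime (I), this is just the definition of $B$. In regime (II), we take $\epsilon_j=1$ and $Y_j=B^{1/2}e_j^\top$, where $e_j^\top$ are the projections of the coordinate vectors onto $T\Gamma_*$.

From now on, "regular in $H^{\tau+j}$" means a regular function of $(\alpha,U)$, with $U\in\mathcal X^\tau$, for every $\tau\in[s_0,s]$. By §3:

- $\eta$ is regular in $H^{\tau+1/2}$, and $X$ is regular in $H^{\tau+1}$;
- $z$ and $W$ are regular in $H^\tau$;
- $\dot\eta$, $u$ and $Y_j$ are regular in $H^{\tau-1/2}$.

A *path* is a family of such states $U(t)$, $0\le t\le T$, with $\dot f=\partial_tf$ and
$$
\|U\|_{\mathcal X^s}\le\Lambda_1,\qquad \|\partial_t^2f\|_{s-4}+\|\partial_t(\mu,\bar\mu)\|_{s-1}\le\Lambda_2 . \tag{4.2}
$$
Along a path, $\partial_t\eta=\dot\eta$. Moreover, $\ddot\eta=\Phi'(\eta)^{-1}\big(\partial_t^2f-\Phi''(\eta)(\dot\eta,\dot\eta)\big)$ is bounded in $H^{s-2}$.

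Problem (4.1) defines a linear operator $(\mu,\dot\eta)\mapsto z$ from $H^{s-3/2}\times H^{s-2}$ to $H^{s-3/2}$, and this operator is regular in $\eta\in H^{s-1/2}$. So $z$ is Lipschitz in time with values in $H^{s-3/2}$. Since $u$ and $Y_j$ are smooth functions of $(y,\eta,\nabla\eta,\dot\eta,z,\bar z)$ on $\Gamma_*$,
$$
\|\partial_tu\|_{s-2}+\|\partial_tY_j\|_{s-2}\le C(\Lambda_1,\Lambda_2). \tag{4.3}
$$

### 4.2. Evolution of the fields

Let $\mathbb P$ be the Leray projection of the fixed domains $\Omega_*^\pm$. The bulk equation is
$$
\partial_t\mu+\bar W\cdot\nabla\mu=Q:=\mathbb P\sum_l\big(z_l\nabla\bar z_l-\mu_l\nabla\bar W_l\big). \tag{4.4}
$$
By (3.1), $Q$ is regular in $H^\tau$. Let $A=(\partial_t+\bar W\cdot\nabla)z$. This is the pull-back of the Eulerian expression $(\partial_t+\bar z\cdot\nabla)z$.

**Lemma 4.1.** *If a path satisfies (4.4), then $A=-\nabla_X\pi$ for some $\pi_\pm$. Conversely, let a solution of (MHD)-(BC) be given, and let $\mu$ solve the linear equation (4.4) with $\mu(0)=DX^Tz(0)$. Then (4.1) holds.*

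*Proof.* The operator $\mathcal L\mu=\partial_t\mu+\bar W\cdot\nabla\mu+\sum_l\mu_l\nabla\bar W_l$ is the Lie derivative of one-forms along $\partial_t+\bar W$. It maps gradients to gradients. Since $(\partial_t+\bar W\cdot\nabla)X=\bar z$, the form $m=DX^Tz$ satisfies
$$
\mathcal Lm=DX^TA+\sum_lz_l\nabla\bar z_l .
$$
By (4.4), $\mathcal L\mu-\sum_lz_l\nabla\bar z_l$ is a gradient. Hence $\mathcal L(m-\mu)=DX^TA$ modulo gradients. Along a path $m-\mu=\nabla\varphi$, which gives the first claim.

For the converse, $\mu\in C_tH^s$ exists by (D) and (3.1). The field $\zeta=\mathbb P(m-\mu)$ solves $\mathbb P\mathcal L\zeta=0$ with $\zeta(0)=0$. As $\bar W$ is tangent to the boundary, $\frac d{dt}\|\zeta\|_0^2\le C\|\zeta\|_0^2$. So $\zeta=0$. ∎

### 4.3. Evolution of the interface

On $\Gamma_*$, vector fields act as derivations, and $\nabla^2$ is the Hessian of $\Gamma_*$. There $z=(\partial_t+W)x$ and $A=(\partial_t+\bar W)z$. Discarding the terms tangent to $\Gamma$, we find
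$$
N\cdot A=c\ddot\eta+\ell,\qquad \ell:=N\cdot\big[(W+\bar W)(\dot\eta\nu)+\nabla^2x(W,\bar W)\big]. \tag{4.5}
$$
On the wall, $\tilde N\cdot A=-\widetilde{I\!I}(z,\bar z)$, where $\widetilde{I\!I}=\nabla\tilde N\in H^{s-3/2}$. In the bulk, $\operatorname{div}_XA=\partial_t\lambda_\pm+\operatorname{tr}(\nabla_Xz\,\nabla_X\bar z)$. *All three expressions are unchanged when barred and unbarred letters are exchanged.*

Let $q_\pm$ solve
$$
-\Delta_Xq=\operatorname{tr}(\nabla_Xz\,\nabla_X\bar z),\qquad q=0\ \text{ on }\Gamma,\qquad\partial_{\tilde N}q=\widetilde{I\!I}(z,\bar z)\ \text{ on }\partial\Omega .
$$
By (B), $q$ is regular in $H^\tau$. Applying (B) again to $q$ times a cutoff shows that $q$ is regular in $H^{\tau+1}$ near $\Gamma_*$. Put $\beta_\pm=\ell_\pm+\partial_Nq_\pm$, which is regular in $H^{\tau-3/2}$. The interface equation is
$$
\sum_\pm\rho_\pm\mathcal N_\pm^{-1}(c\ddot\eta+\beta_\pm)+\alpha^2(\kappa-\langle\kappa\rangle)=0 . \tag{4.6}
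$$

**Lemma 4.2.** *Let $L_0=\partial_t^2+2u\,\partial_t+(u\otimes u-B):\nabla^2$. Then (4.6) is equivalent to*
$$
L_0\eta+\alpha^2c^{-1}M\kappa=R_0, \tag{4.7}
$$
*where $R_0$ is regular in $H^{\tau-1/2}$.*

*Proof.* Apply $c^{-1}M$ to (4.6). The definition of $M$ gives
$$
\sum_\pm\rho_\pm M\mathcal N_\pm^{-1}\beta_\pm=\sum_\pm\varrho_\pm\beta_\pm+\rho_+\varrho_-\,M\mathcal N_+^{-1}(\mathcal N_--\mathcal N_+)\mathcal N_-^{-1}(\beta_+-\beta_-).
$$
The last term is regular in $H^{\tau-1/2}$, by Lemmas 3.3 and 3.4 with $r=\tau+\frac12$. Modulo terms regular in $H^{\tau-1/2}$,
$$
c^{-1}\beta_\pm=2v_{*\pm}\dot\eta+(v_{*\pm}\otimes v_{*\pm}-h_{*\pm}\otimes h_{*\pm}):\nabla^2\eta .
$$
Finally, $\sum_\pm\varrho_\pm(v_{*\pm}\otimes v_{*\pm}-h_{*\pm}\otimes h_{*\pm})=u\otimes u-B$. ∎

**Proposition 4.3.** *A path that starts from $U_0$ and satisfies (4.4) and (4.6) gives a solution of (MHD)-(BC). Conversely, every solution in the classes of §2 arises in this way for a short time.*

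*Proof.* By Lemma 4.1, $A$ and $\bar A$ are gradients. They have the same divergence and the same normal traces, so $A=\bar A=-\nabla_X\pi$.

The field $A+\nabla_Xq$ has divergence $\partial_t\lambda_\pm$. Its normal component vanishes on the wall and equals $c\ddot\eta+\beta_\pm$ on $\Gamma$. Since $\partial_t|\Omega^\pm|=\pm\Theta$,
$$
\int_\Gamma(c\ddot\eta+\beta_\pm)=\pm|\Omega^\pm|\,\partial_t\lambda_\pm=\partial_t\Theta\mp\Theta^2/|\Omega^\pm| .
$$
The operators $\mathcal N_\pm^{-1}$ preserve means, so integrating (4.6) gives $\partial_t\Theta=O(\Theta^2)$. Thus $\Theta\equiv0$, and $z,\bar z$ are solenoidal.

It follows that $\pi_\pm-q_\pm$ is harmonic, with zero Neumann data on the wall. Therefore
$$
\pi_\pm|_\Gamma=\mp\mathcal N_\pm^{-1}(c\ddot\eta+\beta_\pm)+\text{const}.
$$
So (4.6) says exactly that $\rho_+\pi_+-\rho_-\pi_--\alpha^2\kappa$ is constant on $\Gamma$. After a constant is added to $\pi_+$, the pressure $p=\rho\pi$ satisfies (BC). The other boundary conditions are part of (4.1).

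Conversely, given a solution, Lemma 4.1 supplies $\mu$. The same computation with $\pi=p/\rho$, and with normal traces taken in $H^{-1/2}$, gives (4.6). Then (4.7) bounds $\ddot\eta$ in $H^{s-2}$, so (4.2) holds for some $\Lambda_1,\Lambda_2$. ∎

### 4.4. Evolution of the modified mean curvature

Along a path, define
$$
L=\partial_t^2+2u\,\partial_t+u^2-\sum_j\epsilon_jY_j^2+\alpha^2K .
$$

**Lemma 4.4.** *There is a function $R$ of the state, regular in $H^{\tau-5/2}$, such that along any path (4.6) is equivalent to*
$$
Lf=R . \tag{4.8}
$$

*Proof.* Both sides of (4.7) lie in $H^{s-2}\subset H^1$, where $\Phi'(\eta)$ is injective. We apply $\Phi'(\eta)$ to (4.7) and compute modulo terms regular in $H^{\tau-5/2}$. One such term is $\Phi'(\eta)R_0$.

In a chart, $\Phi(\eta)$ is affine in $\partial^2\eta$, with coefficients smooth in $(y,\eta,\partial\eta)$. Let $\xi=(y,\eta,\partial\eta,\dot\eta,u,Y_j)$, which is regular in $H^{\tau-1/2}$. Expand $L_0\Phi(\eta)-\Phi'(\eta)L_0\eta$ by the chain rule. The terms containing $\ddot\eta$ or $\partial^3\xi$ cancel. Each remaining term is a smooth function of $\xi$ times one of
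$$
\partial^2\xi,\qquad \partial\xi\,\partial^2\xi,\qquad (\partial\xi)^i\quad(0\le i\le3).
$$
These are negligible by (A), because $\tau-\frac32>1$. For the same reason, $L_0f$ and $(L-\alpha^2K)f$ differ by a negligible term.

For the capillary term, the first variation of the mean curvature gives
$$
\Phi'(\eta)(c^{-1}\psi)=P\psi+\omega\psi,\qquad\omega=-1-|I\!I|^2+c^{-1}(a+\nu\cdot\nabla_\Gamma\kappa),
$$
where $I\!I$ is the second fundamental form of $\Gamma$. Take $\psi=\alpha^2M\kappa$. Since $\alpha\kappa=\alpha f-a\alpha\eta$ is regular in $H^{\tau-1}$, both $\alpha\omega$ and $\alpha M\kappa$ are regular in $H^{\tau-2}$. Their product is negligible, because $\tau>\frac52$. Finally, $PM\kappa=Kf-aK\eta$, and $K\eta$ is negligible by Lemma 3.3. ∎

The problem is now the system (4.4), (4.8).

## 5. Linear Systems

Equation (4.4) is covered by (D), so it remains to treat $L$. Put
$$
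\|\phi\|_{\mathcal V^\sigma}=\|\phi\|_{\sigma+1}+\alpha\|\phi\|_{\sigma+3/2}.
$$
We say that $\phi$ is *at level $\sigma$* if $\|\phi\|_{\mathcal V^\sigma}+\|\partial_t\phi\|_\sigma$ is bounded in time.

**Proposition 5.1.** *Fix a path, and let $\frac12\le\sigma\le s-2$ and $T\le T(\Lambda_1,\Lambda_2)$. For $\phi_0\in\mathcal V^\sigma$, $\phi_1\in H^\sigma$ and $g\in L^1H^\sigma$, the problem*
$$
L\phi=g,\qquad(\phi,\partial_t\phi)(0)=(\phi_0,\phi_1)
$$
*has a unique solution at level $\sigma$. It satisfies*
$$
\sup_{t\le T}\big(\|\phi\|_{\mathcal V^\sigma}+\|\partial_t\phi\|_\sigma\big)\le C_0\big(\|\phi_0\|_{\mathcal V^\sigma}+\|\phi_1\|_\sigma+\|g\|_{L^1H^\sigma}\big), \tag{5.1}
$$
*where $C_0$ depends on the path only through $\|U(0)\|_{\mathcal X^s}$. If $\sigma<s-2$, then $(\phi,\partial_t\phi)$ is continuous in $\mathcal V^\sigma\times H^\sigma$.*

*Proof.* For $-1\le\sigma\le s-2$ and any vector field $Z$, (A) gives
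$$
\|Z\phi\|_\sigma\le C\|Z\|_{s-2}\|\phi\|_{\mathcal V^\sigma}. \tag{5.2}
$$
In regime (I) this uses $\|\phi\|_{\sigma+3/2}$. In regime (II) it uses $\|\phi\|_{\sigma+1}$ and $s-2>1$.

*Step 1: moving coordinates.* Let $\Xi_t$ be the flow of $u$. Put $F=\phi\circ\Xi$, $\tilde x=x\circ\Xi$ and $\tilde Y_j=\Xi^*Y_j$, where $Y_0:=\partial_tu$. With $\tilde K$ the operator of $\tilde x$, the equation becomes
$$
F''=-\alpha^2\tilde KF+\sum_{j=1}^3\epsilon_j\tilde Y_j^2F+\tilde Y_0F+g\circ\Xi . \tag{5.3}
$$
The derivative $\partial_t\tilde x=(\dot\eta\nu+ux)\circ\Xi$ is bounded in $H^{s-1/2}$. So $\tilde x$ is admissible for small $T$, and by Lemma 3.5(i) its intrinsic norms are Lipschitz in $t$. We use these norms below.

By (4.3), $\tilde Y_0$ and $\partial_t\tilde Y_j=\Xi^*(\partial_tY_j+[u,Y_j])$ are bounded in $H^{s-2}$. By (3.2), Lemma 3.5(ii) transfers from $(x,Y_j)$ to $(\tilde x,\tilde Y_j)$ for $j=1,2,3$.

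*Step 2: the energy.* For $-1\le\sigma\le s-2$, set
$$
E=|F'|_\sigma^2+\alpha^2|F|_{\sigma+3/2}^2+\sum_{j=1}^3\epsilon_j|\tilde Y_jF|_\sigma^2+C_1|F|_\sigma^2 .
$$
At $t=0$ and for large $C_1$, $E$ is equivalent to $\|F\|_{\mathcal V^\sigma}^2+\|F'\|_\sigma^2$, with constants that depend only on $\|U(0)\|_{\mathcal X^s}$. In regime (I) this follows by interpolation. In regime (II) it holds because each $e_j^\top$ is a combination of the $Y_i$ with coefficients in $H^{s-1/2}$.

By Step 1 and (5.2), the quadratic form $E$ is Lipschitz in $t$. Hence the equivalence persists, with doubled constants, for $T\le T(\Lambda_1,\Lambda_2)$.

Pair (5.3) with $F'$ in $(\cdot,\cdot)_\sigma$, assuming for now that this is allowed. By (3.2) and Lemma 3.5(ii),
$$
(\tilde KF,F')_\sigma=(F,F')_{\sigma+3/2},\qquad(\tilde Y_j^2F,F')_\sigma=-(\tilde Y_jF,\tilde Y_jF')_\sigma+O(E).
$$
These terms cancel the corresponding terms of $E'$. Therefore
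$$
E'\le CE+2E^{1/2}\,|g\circ\Xi|_\sigma . \tag{5.4}
$$
Gronwall's inequality and (D) now give (5.1) for small $T$. To return to $\partial_t\phi=F'\circ\Xi^{-1}-u\phi$, use (5.2) and $\|u(t)\|_{s-2}\le\|u(0)\|_{s-2}+CT$.

*Step 3: existence.* Let $\sigma\ge\frac12$. Apply Galerkin's method in fixed finite-dimensional spaces of smooth functions, testing (5.3) with $(\cdot,\cdot)_\sigma$. Then $F'$ is a valid test function, so the approximations satisfy (5.4).

Let $F$ be a weak limit, and let $\mathcal G\in L^1H^{\sigma-3/2}$ be the right side of (5.3) for $F$. With a dot denoting the time derivative of the inner product,
$$
\frac d{dt}(F',\psi)_\sigma=(\mathcal G,\psi)_\sigma+(F',\psi')_\sigma+(F',\psi)^{\boldsymbol\cdot}_\sigma
$$
for smooth $\psi$. By density this holds for all $\psi\in L^\infty H^{\sigma+3/2}\cap W^{1,\infty}H^\sigma$. Choose $\psi(t)$ to represent, in $(\cdot,\cdot)_\sigma$, integration over $\Gamma_*$ against a fixed smooth function. The last two terms then cancel, and $F''=\mathcal G$.

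*Step 4: uniqueness and continuity.* A solution at level $\frac12$ with $g=0$ has $F'\in L^\infty H^{1/2}$ and $F''\in L^\infty H^{-1}$. This justifies the computation of (5.4) with $\sigma=-1$, which gives uniqueness.

Smooth data produce solutions at level $s-2$. By interpolation these are continuous at every lower level. Density and (5.1) give the last assertion. ∎

**Corollary 5.2.** *Let paths $U_n$ obey (4.2) with common bounds, and suppose that $\alpha_n\to\alpha$ and $U_n\to U$ in $C_t\mathcal X^{s_0}$. Let $L_n\phi_n=g_n$. Suppose the data are bounded at level $\sigma$, with $g_n$ bounded in $L^\infty H^\sigma$, and converge as distributions. Then $(\phi_n,\alpha_n\phi_n,\partial_t\phi_n)$ converges to the corresponding triple for the limit problem, uniformly in time, at every level below $\sigma$. The same holds for the transport equations.*

*Proof.* Compactness follows from (5.1), the equation and Arzelà–Ascoli. The coefficients converge, and $K_n\to K$ as operators from $H^2$ to $H^{-1}$. So every limit solves the limit problem, whose solution is unique. For the transport equations, use (D) in place of (5.1). ∎

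## 6. Nonlinear Problems

### 6.1. Existence

Let $\mathfrak K$ be the set of paths that start from $U_0$ and satisfy (4.2). For $T$ small in terms of $\Lambda_1$ and $\Lambda_2$, interpolation shows that the $\delta_1$-closeness required in §4.1 is automatic.

The set $\mathfrak K$ is convex, and it is compact in $C([0,T];\mathcal X^{s_0})$. It is nonempty when $\Lambda_1$ and $\Lambda_2$ are large in terms of $\|U_0\|_{\mathcal X^s}$. Indeed, keep $\mu,\bar\mu$ constant and solve $\partial_t^2f+(P_*+\alpha^2P_*^{3/2})f=0$, where $P_*=1-\Delta_{\Gamma_*}$.

Given $U\in\mathfrak K$, solve the linear equations (4.4) and (4.8) with initial value $U_0$, evaluating the coefficients and the right sides on $U$. Call the result $\mathfrak TU$. By (D) and Proposition 5.1 with $\sigma=s-\frac52$,
$$
\sup_{t\le T}\|\mathfrak TU\|_{\mathcal X^s}\le C_0\big(\|U_0\|_{\mathcal X^s}+T\,C(\Lambda_1)\big).
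$$
The linear equations then bound the time derivatives in (4.2) in terms of $\Lambda_1$ alone.

Choose $\Lambda_1$, then $\Lambda_2$, and then $T$, so that $\mathfrak T$ maps $\mathfrak K$ into itself. The sources $R$ and $Q$ are regular at $\tau=s_0$, so $\mathfrak T$ is continuous by Corollary 5.2. Schauder's theorem gives a fixed point. It lies in $C([0,T];\mathcal X^s)$ by (D) and Proposition 5.1.

By Proposition 4.3 and Lemma 4.4, the fixed point solves (MHD)-(BC), with $\eta\in C_tH^{s+1/2}$ and $v,h\in C_tH^s$. If $\alpha>0$, Lemma 3.2 also gives $\eta\in C_tH^{s+1}$. The same $\Lambda_1,\Lambda_2,T$ serve for all nearby data and, in regime (II), for all $\alpha$.

### 6.2. Uniqueness

Let $s\ge\frac92$, and put $\tau=s-\frac32\ge s_0$. Let $U_1,U_2$ be paths that solve (4.4) and (4.8) with the same $\alpha$ and the same initial state. Put $D=\sup_t\|U_1-U_2\|_{\mathcal X^\tau}$. Then
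$$
L_1(f_1-f_2)=R(U_1)-R(U_2)-(L_1-L_2)f_2 ,
$$
$$
(\partial_t+\bar W_1\cdot\nabla)(\mu_1-\mu_2)=Q(U_1)-Q(U_2)-(\bar W_1-\bar W_2)\cdot\nabla\mu_2 .
$$
The right sides are $O(D)$ in $H^{s-4}$ and in $H^\tau$, respectively. For $R$ and $Q$, this is their regularity at the exponent $\tau$. For the capillary term, Lemma 3.3 gives
$$
\alpha\|(K_1-K_2)f_2\|_{s-4}\le C\|\eta_1-\eta_2\|_{s-1}\|\alpha f_2\|_{s-1}\le CD .
$$
The remaining terms are covered by (A).

Proposition 5.1 with $\sigma=s-4\ge\frac12$, together with (D), yields $D\le CTD$. So $D=0$ for small $T$.

By Proposition 4.3, any solution with the given data agrees with the constructed one for a short time. The argument can be restarted at any time of agreement, so the two coincide on $[0,T]$.

### 6.3. Continuous dependence

**Proposition 6.1.** *Let $s\ge\frac92$. Suppose that $\alpha_n\to\alpha$, with $\alpha_n=\alpha$ in regime (I), and that $U_n(0)\to U(0)$ in $\mathcal X^s$. Then the solutions converge in $C([0,T];\mathcal X^s)$.*

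*Proof.* By compactness and §6.2, $U_n\to U$ in $C_t\mathcal X^{s_0}$. Let
$$
D=\limsup_n\ \sup_{t\le T}\|U_n-U\|_{\mathcal X^s}<\infty .
$$
Choose smooth $(\phi_0,\phi_1,g)$ within $\varepsilon$ of $(f(0),\dot f(0),R(U))$, in the norms of (5.1) with $\sigma=s-\frac52$. Let $\phi_n$ and $\phi$ solve $L_n\phi_n=g$ and $L\phi=g$ with these data. They are bounded at level $s-2$, so they converge at level $\sigma$ by Corollary 5.2.

Apply (5.1) to $f_n-\phi_n$ and to $f-\phi$, and use that $R$ is regular at $\tau=s$. This shows that the first three components of $U_n-U$ contribute at most $C\varepsilon+CTD$ to $D$.

The pair $(\mu,\nabla\mu)$ solves a transport equation whose source $(Q,\nabla Q-\nabla\bar W\cdot\nabla\mu)$ is regular in $H^{s-1}$. By (D), solutions with smooth data are bounded in $H^s$. So the same argument applies to this pair in $H^{s-1}$.

Hence $D\le C\varepsilon+CTD$ for every $\varepsilon>0$, where $C$ depends only on $\Lambda_1$ and $\Lambda_2$. Taking $T$ so that $CT<1$ gives $D=0$. ∎

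The passages from the data to $U(0)$, and from $U$ to $(\eta,v,h)$, are continuous in the norms of §2. Regime (I) therefore proves **Theorem 2.1**.

## 7. Stabilization Effect of the Syrovatskij Condition

Sections 4–6 apply in regime (II), with $T$ independent of $\alpha$. Both $\Upsilon$ and $\operatorname{dist}(\Gamma,\partial\Omega)$ are continuous functions of the state in $\mathcal X^{s_0}$. For small $\delta_1$ they stay above $\mathfrak s_0$ and $c_0$. When $\alpha=0$, the component $\alpha f$ vanishes, so only $\Gamma_0\in H^{s+1/2}$ is required. This proves **Theorem 2.2**.

If $\Gamma_0\in H^{s+1}$, then $f(0)\in H^{s-1}$. The initial states are then bounded in $\mathcal X^s$ for $\alpha\in[0,1]$, and they converge in $\mathcal X^s$ as $\alpha\to0$. Section 6 gives well-posedness on a common interval, and Proposition 6.1 gives the strong convergence. This proves **Theorem 2.3**.

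## Appendix A. Proof of Lemma 3.1

The surface $\Sigma_0=\Gamma_0\cup\partial\Omega$ is $C^2$, since $s+\frac12>3$. Choose a smooth surface $\Sigma_*=\Gamma_*\cup\partial\Omega_*$ that is $C^2$-close to it. Then $\Sigma_*$ has a collar $\{y+\theta\nu:|\theta|<\theta_0\}$, with $\theta_0$ depending only on $\Sigma_0$. Moreover, $\Sigma_0$ is a graph $x_0=y+\eta_0\nu$ with $\eta_0\in H^{s+1/2}$, and both $x_0-y$ and $N_0-\nu$ are as small in $C^1$ as we wish.

Let $\chi$ be an even cutoff supported in $|\theta|<\theta_0$ and equal to $1$ near $0$. The map
$$
X_1(y+\theta\nu)=y+\theta\nu+\chi(\theta)\big(x_0-y+\theta(N_0-\nu)\big),
$$
extended by the identity, is $C^1$-close to the identity. It has the required value and normal derivative on $\Sigma_*$.

By the trace theorem there is an $H^{s+1}$ map $X_2$ with the same value and normal derivative on $\Sigma_*$, equal to the identity outside the collar. The difference $X_1-X_2$ is $C^1$ and vanishes to first order on $\Sigma_*$. It is therefore a $C^1$-limit of smooth maps that vanish near $\Sigma_*$. Adding a close enough approximation to $X_2$ gives $X_0$. ∎

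## Appendix B. Proof of Lemma 3.4

Put $\tau=r-\frac12>\frac52$. Let $\mathcal R$ be the reflection $y+\theta\nu\mapsto y-\theta\nu$ of a collar of $\Gamma_*$. Let $\mathbf g=DX^TDX\in H^\tau$ and $\mathbf g'=\mathcal R^*\mathbf g$.

Since $\partial_\nu X=N$, the vector $\nu$ is the $\mathbf g$-unit normal of $\Gamma_*$. Hence $\mathbf g'=\mathbf g$ on $\Gamma_*$, and the coefficients $k^{ij}=\mathbf g^{ij}-\mathbf g'^{ij}$ vanish there.

Let $\phi\in H^{\tau-1/2}$, with harmonic extensions $\phi_\pm\in H^\tau$. Work on the half collar inside $\Omega_*^+$, and put $\psi=(\chi\phi_-)\circ\mathcal R$, with $\chi$ as in Appendix A. Both $\Delta_{\mathbf g'}\psi$ and $\Delta_{\mathbf g}(\chi\phi_+)$ lie in $H^{\tau-1}$, because they are commutators with $\chi$.

The functions $k^{ij}\partial_j\psi$ vanish on the boundary of the half collar. With summation over repeated indices,
$$
\Delta_{\mathbf g'}(k^{ij}\partial_j\psi)=(\Delta_{\mathbf g'}k^{ij})\partial_j\psi+2\mathbf g'(\nabla k^{ij},\nabla\partial_j\psi)+k^{ij}\partial_j\Delta_{\mathbf g'}\psi+k^{ij}[\Delta_{\mathbf g'},\partial_j]\psi .
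$$
The right side lies in $H^{\tau-2}$ by (A). So $k^{ij}\partial_j\psi\in H^\tau$ by (B), a gain of one derivative. Modulo $H^{\tau-1}$ we have
$$
\Delta_{\mathbf g}\psi=\Delta_{\mathbf g'}\psi+\partial_i(k^{ij}\partial_j\psi),
$$
and therefore $\Delta_{\mathbf g}(\chi\phi_+-\psi)\in H^{\tau-1}$.

The function $\chi\phi_+-\psi$ also vanishes on the boundary, so (B) places it in $H^{\tau+1}$. Its normal derivative on $\Gamma_*$ is $(\mathcal N_+-\mathcal N_-)\phi$, which thus lies in $H^{\tau-1/2}=H^{r-1}$.

Every step was a product or the solution of an elliptic problem with regular coefficients. Hence the operator is regular in $x$. ∎
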